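# A two-satellite observable for the Lense–Thirring effect free from the zonal harmonics and from the whole time-varying quadrupole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difference of the perigees and the sum of the nodes of two supplementary satellites cancel the even zonal harmonics of the geopotential, but not the tesseral and sectorial tides. We show that the same two satellites can also cancel the entire degree-2 field, at every instant and whatever its time dependence. The new observable combines perigees, nodes and inclinations, and its Lense–Thirring signal never vanishes. Within first-order orbit-averaged theory, we prove that it is essentially unique and that one satellite is not enough. Exactly two kinds of orbit pairs make it free from all the even zonals: supplementary twins, and a polar orbit with an equatorial one. The second kind needs neither perigees nor matched orbits. For twins with equal perigees, adding the difference of the eccentricities also cancels any common uniform force, such as direct solar radiation pressure outside eclipses. Suitable time weights remove the secular thermal drift of the perigees or, alternatively, the bias from constant inclination errors.

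## 1 Introduction

The spin $J$ of a central body makes the node $\Omega$ and the perigee $\omega$ of a satellite precess at the Lense–Thirring rates [1]

$$\dot\Omega_{\rm LT}=L\equiv\frac{2GJ}{c_0^2a^3\eta^3},\qquad \dot\omega_{\rm LT}=-3L\cos i,\qquad \eta=\sqrt{1-e^2}. \tag{1}$$

Here $c_0$ is the speed of light, and $a,e,i$ are the semimajor axis, eccentricity and inclination. Experiments estimate a factor $\mu$ multiplying eq. (1), equal to 1 in General Relativity.

Van Patten and Everitt [2] proposed to separate this effect from the Newtonian precessions with two counter-orbiting polar satellites. Ciufolini proposed the sum of the nodes of two satellites with supplementary inclinations [3], and later combinations that remove finitely many zonals [4]. Iorio [5] found that the difference of the perigees of a supplementary pair also cancels all the even zonals. Its error budget was studied in [6], and the difference of the inclinations of counter-orbiting satellites was considered in [7]. The most accurate measurement reported so far uses LAGEOS and LARES 2, with an uncertainty at the level of one part in a thousand [8]. The effect of inclination errors on that test has been disputed [9].

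None of these observables cancels the tesseral and sectorial tides of degree 2. In the analyses known to us, these tides are modelled and their residual lines are fitted or averaged [10, 11]. This requires stable amplitudes and long time spans. It fails for a polar satellite, on whose node the $K_1$ tide mimics a secular trend [12, 13].

In this paper we cancel the whole degree-2 field algebraically, with two satellites and without losing the zonal cancellation of [3, 5]. The averaged equations that we use are classical [14, 15], and degree-2 coefficients are routinely estimated from laser ranging to several satellites [16]. What we have not found elsewhere is the two-orbit identity of Theorem 1 and the results that follow from it. Numerical examples refer to the pair of [5, 6], given in Table 1.

**Table 1.** The reference pair.

| $a$ (km) | $e$ | $i$ (deg) | Nodal period (days) | $L$ (mas yr⁻¹) |
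|---|---|---|---|---|
| 12,000 | 0.05 | 63.4, 116.6 | 733 | 32.9 |

Section 2 derives the observable, classifies the suitable orbits and discusses its implementation. Sections 3 and 4 treat the non-gravitational and the tidal perturbations. Section 5 gives the conclusions.

## 2 A new two-satellite observable

### 2.1 The averaged equations

We use the approximation of [5, 10]. Rates are of first order in each perturbing force and are averaged over the mean anomaly, with the other elements and the explicit time held fixed. Resonances with the mean motion $n$ are excluded.

A *residual* $\delta\dot x$ is the observed rate of the element $x$ minus the rate given by a model without the Lense–Thirring force. The model is evaluated *at the observed mean elements*. Indirect effects, such as the change of the $J_2$ precession caused by a tidal change of $i$, are therefore contained in the modelled rate.

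Let $\mathbf k$ be the spin axis, $c=\cos i$ and $s=\sin i$. Introduce the orthonormal vectors

$$\mathbf N=(\cos\Omega,\sin\Omega,0),\qquad \mathbf h=(s\sin\Omega,-s\cos\Omega,c),\qquad \mathbf M=\mathbf h\times\mathbf N .$$

The ellipse turns with angular velocity

$$\mathbf W=\dot\Omega\,\mathbf k+\frac{di}{dt}\mathbf N+\dot\omega\,\mathbf h=\mathbf W^\perp+\dot\psi\,\mathbf h,$$

where $\mathbf W^\perp=(di/dt)\mathbf N+s\dot\Omega\,\mathbf M$ and $\dot\psi=\dot\omega+c\dot\Omega$. For an averaged disturbing function $\mathcal R$, Lagrange's equations [14] give $\dot a=0$ and

$$s\dot\Omega=\frac{\partial_i\mathcal R}{na^2\eta},\qquad \frac{di}{dt}=\frac{c\,\partial_\omega\mathcal R-\partial_\Omega\mathcal R}{na^2\eta s},\qquad \dot\psi=\frac{\eta\,\partial_e\mathcal R}{na^2e},\qquad \dot e=-\frac{\eta\,\partial_\omega\mathcal R}{na^2e}. \tag{2}$$

In non-rotating axes, the most general degree-2 potential of the Earth, of mass $M_\oplus$ and radius $R$, is

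$$U=-\frac{3GM_\oplus R^2}{2r^3}\,\hat{\mathbf r}\cdot Q(t)\hat{\mathbf r},$$

with $Q$ symmetric and traceless. The oblateness corresponds to $Q=J_2(\mathbf k\mathbf k^T-I/3)$. An arbitrary $Q(t)$ also includes all solid, ocean and atmospheric tides of degree 2, non-tidal mass motions, and any error in the direction of the figure axis.

Integration over the true anomaly gives $\langle\hat{\mathbf r}\hat{\mathbf r}^T/r^3\rangle=(I-\mathbf h\mathbf h^T)/(2a^3\eta^3)$. Hence

$$\mathcal R=\frac{3GM_\oplus R^2}{4a^3\eta^3}\,\mathbf h\cdot Q\mathbf h .$$

Set $p=a\eta^2$ and $\kappa=\frac32n(R/p)^2$. Since $\partial_i\mathbf h=-\mathbf M$ and $\partial_\Omega\mathbf h=s\mathbf N$, eq. (2) gives $\dot a=\dot e=0$ and

$$\frac{di}{dt}=-\kappa\,\mathbf N\cdot Q\mathbf h,\qquad s\dot\Omega=-\kappa\,\mathbf M\cdot Q\mathbf h,\qquad \dot\psi=\tfrac32\kappa\,\mathbf h\cdot Q\mathbf h. \tag{3}$$

Now define

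$$\mathbf V=\frac1\kappa\left(\tfrac23\dot\psi\,\mathbf h-\mathbf W^\perp\right). \tag{4}$$

Eq. (3) says that the quadrupole gives $\mathbf V=Q\mathbf h$. The Lense–Thirring force gives $\dot a=\dot e=0$, $\mathbf W^\perp=L(\mathbf k-c\mathbf h)$ and $\dot\psi=-2cL$, so that

$$\mathbf V_{\rm LT}=-\rho\left(\mathbf k+\tfrac13c\,\mathbf h\right),\qquad \rho=L/\kappa. \tag{5}$$

For the reference pair, $\rho=2.47\times10^{-11}$.

### 2.2 Two arbitrary orbits

Label the satellites by $j=1,2$ and put

$$\Delta=\Omega_1-\Omega_2,\qquad \gamma=\mathbf h_1\cdot\mathbf h_2=c_1c_2+s_1s_2\cos\Delta.$$

Form $\delta\mathbf V_j$ from the residuals according to eq. (4). The new observable is

$$X=\mathbf h_2\cdot\delta\mathbf V_1-\mathbf h_1\cdot\delta\mathbf V_2 . \tag{6}$$

**Theorem 1.** *Consider any two orbits with $0<e_j<1$.*

*(a) At every instant, $X$ is independent of $Q(t)$. Its Lense–Thirring part is $\mu S$, where*

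$$S=\rho_2\left(c_1+\tfrac13\gamma c_2\right)-\rho_1\left(c_2+\tfrac13\gamma c_1\right). \tag{7}$$

*(b) If $|\gamma|<1$, every linear combination of the rates of $a_j,e_j,i_j,\Omega_j,\omega_j$ that is independent of $Q$ is a multiple of $X$, up to terms in $\dot a_j$ and $\dot e_j$.*

*(c) No such combination for a single satellite retains a Lense–Thirring signal.*

*Proof.* (a) The quadrupole contributes $\mathbf h_2\cdot Q\mathbf h_1-\mathbf h_1\cdot Q\mathbf h_2$, which vanishes because $Q$ is symmetric. Eq. (7) follows from eq. (5).

(b) The map $\mathbf W_j\mapsto\mathbf V_j$ is invertible. A symmetric matrix that annihilates two independent vectors has rank at most one, so it is zero if it is also traceless. The map $Q\mapsto(Q\mathbf h_1,Q\mathbf h_2)$ is therefore injective, and its image has dimension 5 in a space of dimension 6. The linear forms that vanish on this image form a line, which contains $X$.

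(c) For any vector $\mathbf v$, the matrix

$$Q=\mathbf v\mathbf h^T+\mathbf h\mathbf v^T-\tfrac12(\mathbf v\cdot\mathbf h)(I+\mathbf h\mathbf h^T)$$

is symmetric and traceless, and $Q\mathbf h=\mathbf v$. Thus a quadrupole can imitate any $\mathbf W$. Only $\dot a$ and $\dot e$ remain, and they carry no signal. ∎

As in [5], the mean anomaly is left out. Separating a drift of size $L$ from $n$ would require knowing $a$ to better than 0.1 mm.

### 2.3 Supplementary twins

We call two orbits *twins* if $a_1=a_2$, $e_1=e_2$, $i_1=i$ and $i_2=\pi-i$, with $0<i<\pi/2$. They are *in phase* if also $\omega_1=\omega_2$. Let $\Pi$ be the meridian plane at longitude $(\Omega_1+\Omega_2)/2$, and write

$$\Sigma_\Omega=\delta\dot\Omega_1+\delta\dot\Omega_2,\qquad D_\omega=\delta\dot\omega_1-\delta\dot\omega_2,\qquad \Sigma_i=\delta\frac{di_1}{dt}+\delta\frac{di_2}{dt},\qquad D_e=\delta\dot e_1-\delta\dot e_2 .$$

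The observable of [3] is $\Sigma_\Omega$, and that of [5] is $D_\omega$.

**Theorem 2.** *For twins, $\gamma=s^2\cos\Delta-c^2$ and*

$$\boxed{Z\equiv3\kappa X=c\,(3+5\gamma)\,\Sigma_\Omega+2\gamma\,D_\omega+3s\sin\Delta\;\Sigma_i} \tag{8}$$

*Its Lense–Thirring part is $2cL(3-\gamma)\mu$, which never vanishes for $\mu\neq0$. It is free from the whole quadrupole and from the secular effects of all the even zonals.*

*If the twins are in phase, $Z$ is also free from every force symmetric under reflection in $\Pi$. This includes all the zonals, even or odd, with any time dependence, and the Einstein perigee precession.*

*Proof.* We have $\mathbf N_1\cdot\mathbf h_2=-s\sin\Delta$ and $\mathbf N_2\cdot\mathbf h_1=s\sin\Delta$. Writing eq. (4) as $\kappa\mathbf V=\frac53\dot\psi\,\mathbf h-\mathbf W$, we find

$$3\kappa\,\mathbf h_2\cdot\mathbf V_1=c(3+5\gamma)\dot\Omega_1+2\gamma\dot\omega_1+3s\sin\Delta\,\frac{di_1}{dt},$$

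$$3\kappa\,\mathbf h_1\cdot\mathbf V_2=-c(3+5\gamma)\dot\Omega_2+2\gamma\dot\omega_2-3s\sin\Delta\,\frac{di_2}{dt}.$$

Their difference is eq. (8). Inserting $\Sigma_\Omega=2L\mu$, $D_\omega=-6cL\mu$ and $\Sigma_i=0$ gives the signal, and $3-\gamma>2$. The quadrupole cancels by Theorem 1.

Measure longitudes from $\Pi$. Reflection in $\Pi$ maps $(a,e,i,\Omega,\omega)$ to $(a,e,\pi-i,-\Omega,\omega)$ and preserves the mean anomaly. It therefore exchanges twins in phase. A symmetric force gives mirrored rates at mirrored states, so

$$\Sigma_\Omega=D_\omega=\Sigma_i=D_e=0. \tag{9}$$

Secular zonal rates are averages over $\omega$. Averaging eq. (9) over the common perigee shows that they cancel for any $\omega_1,\omega_2$. ∎

By the same symmetry, a zonal field keeps $\Pi$ fixed and keeps the twins in phase. For the reference pair, the signal in $Z$ varies between 71 and 118 mas yr⁻¹.

### 2.4 All the suitable pairs of orbits

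**Theorem 3.** *Let two orbits with $0<e_j<1$ and $|\gamma|<1$ have constant $a_j,e_j,i_j$ over a time interval. Let their nodes move at the rates $-\kappa_jJ_2c_j$. The following are equivalent:*

1. *The secular contribution of every even zonal to $X$ vanishes throughout the interval, and $S\not\equiv0$.*
2. *Either (A) the orbits are twins, or (B) one is equatorial and the other polar, with arbitrary $a_j$ and $e_j$.*

*Proof.* The secular disturbing function of even degree $\ell$ is

$$\mathcal R_\ell=-\frac{GM_\oplus}{a}J_\ell\Big(\frac Ra\Big)^{\ell}P_\ell(0)P_\ell(c)\,\eta^{1-2\ell}g_\ell(e),\qquad g_\ell=\frac1{2\pi}\int_0^{2\pi}(1+e\cos f)^{\ell-1}df.$$

Put $d_\ell=(2\ell-1)g_\ell+\eta^2g_\ell'/e$. By eq. (2),

$$\dot\Omega=nJ_\ell(R/p)^\ell P_\ell(0)P'_\ell(c)\,g_\ell,\qquad \dot\psi=-nJ_\ell(R/p)^\ell P_\ell(0)P_\ell(c)\,d_\ell .$$

The contribution to $X$ is thus $\frac23J_\ell P_\ell(0)R^{\ell-2}\big(G_\ell^{(1)}-G_\ell^{(2)}\big)$, where

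$$G^{(1)}_\ell=p_1^{2-\ell}\Big[(\gamma c_1-c_2)P'_\ell(c_1)g_\ell(e_1)-\tfrac23\gamma P_\ell(c_1)d_\ell(e_1)\Big] \tag{10}$$

and $G^{(2)}_\ell$ follows by exchanging the indices.

Case (A) is covered by Theorem 2. In case (B), $\gamma=0$ and $P'_\ell(0)=0$, so both $G_\ell^{(j)}$ vanish, while $|S|$ equals the value of $\rho$ for the polar orbit.

Conversely, suppose that $G^{(1)}_\ell=G^{(2)}_\ell$ for all even $\ell$ and that $S\not\equiv0$.

*Step 1: large degrees.* Laplace's method gives

$$g_\ell\sim(1+e)^{\ell-1}\sqrt{\frac{1+e}{2\pi e\ell}},\qquad g'_\ell\sim\frac{\ell g_\ell}{1+e},\qquad d_\ell\sim\frac{1+e}{e}\,\ell g_\ell .$$

For $0<i<\pi$ and $\theta_\ell=(\ell+\frac12)i-\frac\pi4$, Darboux's formula ([17], Theorem 8.21.8) gives

$$P_\ell(c)=\sqrt{\frac2{\pi\ell s}}\,[\cos\theta_\ell+o(1)],\qquad P'_\ell(c)=\frac\ell s\sqrt{\frac2{\pi\ell s}}\,[\sin\theta_\ell+o(1)].$$

Let $r_j=a_j(1-e_j)$. If orbit 1 is not equatorial, then for some constant $K_1>0$

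$$G_\ell^{(1)}=K_1r_1^{-\ell}\big[u^{(1)}_\ell+o(1)\big],\qquad u_\ell^{(1)}=\frac{\gamma c_1-c_2}{s_1}\sin\theta_\ell-\frac{2\gamma(1+e_1)}{3e_1}\cos\theta_\ell. \tag{11}$$

As a function of the integer $\ell/2$, $u^{(1)}_\ell$ is a sinusoid of angular frequency $2i_1\in(0,2\pi)$. It is nonzero if $\gamma\ne0$; this includes polar orbits, for which $\cos\theta_\ell=\pm1$. It is also nonzero if $\gamma=0$ and $c_1c_2\neq0$. In these cases it has zero mean and positive mean square. The same holds for orbit 2.

*Step 2: one orbit, say the first, is equatorial.* Then $\gamma c_1=c_2$, and $G_\ell^{(1)}=-\frac23\gamma p_1^{2-\ell}d_\ell(e_1)$ has a fixed sign. Orbit 2 is not equatorial, since $|\gamma|<1$. If it were not polar, we would have $\gamma\ne0$, and by eq. (11) $G^{(2)}_\ell$ would change sign infinitely often. Hence we are in case (B).

*Step 3: neither orbit is equatorial.* The orbits are not both polar, since that gives $S\equiv0$. If $\gamma\not\equiv0$, fix an instant at which $\gamma\neq0$. If $\gamma\equiv0$, then $\Delta$ is constant, so $\kappa_1c_1=\kappa_2c_2$ and $c_1c_2>0$. Either way, both sinusoids are nonzero.

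Since $\limsup|G_\ell^{(j)}|^{1/\ell}=1/r_j$, we get $r_1=r_2$, and then $K_1u^{(1)}_\ell-K_2u^{(2)}_\ell\to0$. Sinusoids whose frequencies have different cosines are orthogonal in the mean. Therefore $\cos2i_1=\cos2i_2$, that is, $c_2=\epsilon c_1\neq0$ with $\epsilon=\pm1$.

If $\gamma\equiv0$, then $\epsilon=1$ and $\kappa_1=\kappa_2$. At fixed perigee distance, $\kappa\propto(1-e)^{3/2}(1+e)^{-2}$ is strictly decreasing, so $e_1=e_2$.

If $\gamma\ne0$, parity gives $P_\ell(c_2)=P_\ell(c_1)$ and $(\gamma c_2-c_1)P'_\ell(c_2)=(\gamma c_1-c_2)P'_\ell(c_1)$. Thus $u^{(2)}_\ell$ is the expression in eq. (11) with $e_2$ in place of $e_1$. Because $2i_1$ is not a multiple of $\pi$, the sine and cosine terms must match separately. The coefficient of the sine is $(\gamma-\epsilon)c_1/s_1\ne0$, so $K_1=K_2$. The cosine term then gives $e_1=e_2$.

In both cases $a_1=a_2$, and $S=\rho(c_1-c_2)(1-\gamma/3)$. Hence $\epsilon=-1$, which is case (A). ∎

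In case (B), take $\mathbf h_1=\mathbf k$. Eq. (6) becomes

$$\kappa_2X=\delta\dot\Omega_2+\frac{\kappa_2}{\kappa_1}\,\mathbf N_2\cdot\delta\dot{\mathbf h}_1 , \tag{12}$$

with Lense–Thirring part $\mu L_2$. No perigee appears, so circular orbits are allowed.

If the equatorial orbit is circular, all the odd zonals cancel as well. They exert no force normal to a polar orbit, and their torque averages to zero on an equatorial circle. The tilt rate of the equatorial orbit measures precisely the component of $Q$ that disturbs the polar node. This removes the degree-2 $K_1$ obstruction of [12, 13].

### 2.5 Practical implementation

For twins, any weight $w(t)$ for which the denominator is nonzero gives an estimator

$$\hat\mu=\frac{\langle wZ\rangle}{2cL\,\langle w(3-\gamma)\rangle}, \tag{13}$$

where brackets now denote averages over the observing span. It has all the cancellations of Theorem 2, over a span of any length. By Theorem 1(b), every linear estimator unbiased for arbitrary $Q(t)$ has this form, up to terms in $\dot a_j$ and $\dot e_j$.

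The angle $\Delta$ advances at the rate $\nu=2\dot\Omega_1$. Over a whole number of its periods, take

$$w_\lambda=1+\frac{2(\lambda+c^2)}{s^2}\cos\Delta,\qquad \lambda\ne3 .$$

Then $\langle w_\lambda\rangle=1$, $\langle w_\lambda\gamma\rangle=\lambda$ and $\langle w_\lambda\sin\Delta\rangle=0$. Constant errors $b_\Omega$ in $\Sigma_\Omega$ and $b_\omega$ in $D_\omega$ produce the bias

$$\delta\hat\mu=\frac{c(3+5\lambda)\,b_\Omega+2\lambda\,b_\omega}{2cL(3-\lambda)}. \tag{14}$$

Three choices are of interest.

* **$\lambda=-3/5$.** The bias is $-b_\omega/(6cL)$. The estimator responds to constant drifts exactly as the perigee difference of [5] does, but it is free from all degree-2 tides.
* **$\lambda=0$.** The bias is $b_\Omega/(2L)$. This is the corresponding version of the node sum of [3].
* **$\lambda=3/5$.** Constant inclination errors cancel to first order in the $J_2$ precessions.

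To see the last point, let the measured inclinations have errors $\beta_j$. The modelled rates $\dot\Omega=-\kappa J_2\cos i$ and $\dot\omega=\frac12\kappa J_2(5\cos^2i-1)$ then give

$$b_\Omega=-\kappa J_2s(\beta_1+\beta_2),\qquad b_\omega=5\kappa J_2cs(\beta_1+\beta_2).$$

The numerator of eq. (14) is proportional to $5\lambda-3$. This is the kind of error discussed in [9]. In the plain node sum of the reference pair, it amounts to about 10% per mas of $\beta_1+\beta_2$.

**Injection errors.** These do not spoil the quadrupole cancellation, provided that eq. (6) is used with the actual elements. The remaining secular zonal error starts at $\ell=4$ and is given by eq. (10). Neglecting $e^2$, it is $\frac14\delta J_4(F_1-F_2)$, with

$$F_j=(R/a_j)^2\left[-\tfrac12c_1c_2(35c_j^2-15)+\tfrac16\gamma(-70c_j^4+105c_j^2-15)\right].$$

For the reference pair, to first order in the offsets $\delta a$ and $\delta i$, its size is at most $|\delta J_4|\,(0.19\,|\delta a|/a+0.93\,|\delta i|)$, while $S\geq1.76\times10^{-11}$. Take offsets of 4 km and 0.01°, close to those of LARES 2 [9]. The relative error is then at most $1.3\times10^{-4}$ for $\delta J_4=10^{-11}$. Terms that depend on $\omega$ cancel only as far as the twins stay in phase.

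**Measurement noise.** Time-dependent coefficients have a statistical cost. Suppose that the elements are measured on $N$ equally spaced arcs with independent errors $\sigma_\Omega,\sigma_\omega,\sigma_i$. For $c^2=1/5$ and $\lambda=-3/5$ we have $w=1-\cos\Delta$. Starting and ending at $\Delta=0$, integration by parts in eq. (13) gives, for dense sampling,

$${\rm Var}\,\hat\mu=\frac{2\nu^2\,(2\sigma_\Omega^2+3.28\,\sigma_\omega^2+7.2\,\sigma_i^2)}{N\,(7.2\,cL)^2}.$$

With weekly arcs over five years, the standard deviation is 0.9% per mas of $\sigma_\omega$. A straight-line fit to the perigee difference would give 0.07%. The immunity to arbitrary $Q(t)$ is therefore paid for in random noise. Eq. (12) has constant coefficients and does not incur this cost.

## 3 The non-gravitational perturbations

### 3.1 The radiative perturbations

Direct solar radiation pressure is a major obstacle in [5], where it produces an 11.6-year harmonic for the LAGEOS II orbit. Outside eclipses it is a spatially uniform acceleration $\mathbf f(t)$, common to two identical spherical satellites. It can be cancelled with $D_e$, which we have not yet used.

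Let $\mathbf y$ be the unit normal to $\Pi$. Let $\hat{\mathbf e}_j$ point to the perigee, and put $\hat{\mathbf q}_j=\mathbf h_j\times\hat{\mathbf e}_j$.

**Theorem 4.** *For twins in phase, the observable*

$$Y=(\mathbf y\cdot\hat{\mathbf q}_1)\,Z+(\mathbf y\cdot\hat{\mathbf e}_1)\left[\frac{2\gamma}{e}-\frac{3e(1+\gamma)}{\eta^2}\right]D_e \tag{15}$$

*has all the cancellations of Theorem 2. It is also free from any common uniform acceleration $\mathbf f(t)$, whatever its direction and time dependence. Its Lense–Thirring part is $2cL(3-\gamma)(\mathbf y\cdot\hat{\mathbf q}_1)\mu$.*

*Proof.* The quadrupole and the Lense–Thirring force do not contribute to $D_e$, nor do symmetric forces, by eq. (9). Only $\mathbf f$ remains to be examined.

Since $\langle\mathbf r\rangle=-\frac32ae\,\hat{\mathbf e}$, we have $\mathcal R=-\frac32ae\,\mathbf f\cdot\hat{\mathbf e}$. Eq. (2) gives

$$\dot e=\frac{3\eta}{2na}\,\mathbf f\cdot\hat{\mathbf q},\qquad \dot\psi=-\frac{3\eta}{2nae}\,\mathbf f\cdot\hat{\mathbf e},\qquad \mathbf W^\perp=-\frac{3e}{2na\eta}(\mathbf f\cdot\mathbf h)\,\hat{\mathbf e}.$$

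The part of $\mathbf f$ lying in $\Pi$ cancels by eq. (9). The part $f_y\mathbf y$ changes sign under the reflection, so the two satellites contribute equally:

$$Z=2\left(2\gamma\dot\psi_1-3\,\mathbf h_2\cdot\mathbf W_1^\perp\right),\qquad D_e=2\dot e_1 .$$

The reflection gives $\mathbf h_2=-\mathbf h_1+2(\mathbf y\cdot\mathbf h_1)\mathbf y$. Hence $1+\gamma=2(\mathbf y\cdot\mathbf h_1)^2$, and

$$(\mathbf y\cdot\mathbf h_1)(\hat{\mathbf e}_1\cdot\mathbf h_2)=(1+\gamma)\,\mathbf y\cdot\hat{\mathbf e}_1 .$$

It follows that

$$Z=\frac{3\eta f_y}{na}(\mathbf y\cdot\hat{\mathbf e}_1)\left[-\frac{2\gamma}e+\frac{3e(1+\gamma)}{\eta^2}\right],\qquad D_e=\frac{3\eta f_y}{na}\,\mathbf y\cdot\hat{\mathbf q}_1,$$

and so $Y=0$. ∎

Choose the axes so that $\Omega_1=\Delta/2$. Then

$$\mathbf y\cdot\hat{\mathbf q}_1=\tfrac12(1+c)\cos(\omega+\Delta/2)-\tfrac12(1-c)\cos(\omega-\Delta/2).$$

The two amplitudes are unequal and nonzero, and $\nu\neq0$, so this function has only isolated zeros. Averaging $Y$ with the weight $\mathbf y\cdot\hat{\mathbf q}_1$ therefore gives an estimator of $\mu$.

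Theorem 4 does not need the critical inclination, and it tolerates any common ageing of the two surfaces. It does not cover eclipses, the Earth's albedo, or differences between the satellites.

### 3.2 The thermal perturbations

The Yarkovsky–Rubincam effect leaves a constant drift in $D_\omega$ when the lag angles or the spin components of the twins differ [5]. By eq. (14), the weight $w_0$ removes this drift, whatever its size. Periodic errors in the perigees can be treated in a similar way.

**Proposition 5.** *Let the error in $D_\omega$ be a trigonometric polynomial with unknown amplitudes and with frequencies in a known finite set, which may contain zero. On any time interval there is a weight for which eq. (13) is independent of this error.*

*Proof.* Let $\mathcal P$ be the finite-dimensional space of such polynomials. Suppose that $3-\gamma=\gamma P$ on the interval, with $P\in\mathcal P$. By analyticity, $\gamma(1+P)=3$ at all times. But the highest and lowest frequencies of this product differ by at least $2|\nu|$, so it cannot be constant.

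Hence $3-\gamma\notin\gamma\mathcal P$. Take $w$ to be the component of $3-\gamma$ orthogonal to $\gamma\mathcal P$. ∎

The argument also applies to $Y$, since multiplication by $\mathbf y\cdot\hat{\mathbf q}_1$ preserves linear independence. It gives no bound on the noise. It also leaves the effects of the same forces on the other elements.

## 4 The gravitational tidal perturbations

It is useful to display the cancellation of the tides explicitly. Take right-handed axes $(\mathbf x,\mathbf y,\mathbf k)$ with $\Omega_1=-\Omega_2=\Delta/2$. Only $A=Q_{yz}$ and $B=Q_{xy}$ change sign under reflection in $\Pi$. They contain the tesseral and the sectorial tides, respectively. In particular, $K_1$ gives a constant $A$ and $K_2$ a constant $B$. Eq. (3) yields

$$\Sigma_\Omega=2\kappa A\,\frac{1-2c^2}{s}\cos\frac\Delta2-2\kappa Bc\sin\Delta,$$

$$D_\omega=-2\kappa A\,\frac{c(4-5c^2)}{s}\cos\frac\Delta2+\kappa B(5c^2-3)\sin\Delta,$$

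$$\Sigma_i=-2\kappa Ac\sin\frac\Delta2+2\kappa Bs\cos\Delta .$$

Inserting these into eq. (8), we obtain

$$Z=\frac{2\kappa Ac}{s}\cos\frac\Delta2\,\Big[3-6c^2-3\gamma-3s^2(1-\cos\Delta)\Big]+6\kappa B\sin\Delta\,\Big[s^2\cos\Delta-c^2-\gamma\Big].$$

Both brackets vanish because $\gamma=s^2\cos\Delta-c^2$. Table 2 compares the three observables.

**Table 2.** Amplitude of the error in the rate, relative to the Lense–Thirring signal, for the reference pair.

| Unmodelled term | $\Sigma_\Omega$ [3] | $D_\omega$ [5] | $Z$ |
|---|---|---|---|
| $A=10^{-11}$ | 27% | 45% | 0 |
| $B=10^{-11}$ | 18% | 30% | 0 |

The errors in $\Sigma_\Omega$ and $D_\omega$ can be fitted or averaged when $A$ and $B$ have known, stable spectra. The zeros in the last column hold for any $A(t)$ and $B(t)$. For twins in phase, the zonal tides of every degree cancel too.

The non-zonal tides of degree 3 and higher remain, through their parts that change sign under the reflection. The perigee part of a known line, such as the degree-3 $K_1$ line discussed in [5], can be removed by Proposition 5. A line at a harmonic of $\nu$ can beat with the coefficients of eq. (8) and produce a constant bias. For the reference pair $\nu$ is close to one cycle per year, so a real mission should choose a different semimajor axis.

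## 5 Conclusions

The perigee difference of [5] can be extended, with no additional satellite, so that it also cancels the tesseral and sectorial tides of degree 2. The resulting observable, eq. (8), is free from the entire time-varying quadrupole and keeps the zonal cancellation. Its extension, eq. (15), is also free from any common uniform force.

Among linear combinations of the rates of $a,e,i,\Omega,\omega$, two satellites are the minimum, and the combination is essentially unique. For distinct orbital planes, only supplementary twins and polar–equatorial pairs make it free from all the even zonals at every instant.

These statements are exact within first-order averaged theory. They do not cover cross terms between $J_2$ and the error in $Q$, whose expected size relative to the cancelled terms is of order $J_2(R/p)^2\simeq3\times10^{-4}$. We have performed no simulation or data analysis, and we do not claim a total accuracy better than that reported in [8]. A mission study would have to assess measurement noise, eclipse-driven thermal forces and the tides of higher degree. The polar–equatorial pair is a natural first candidate, since it needs neither perigees nor matched orbits.
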